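\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sX}{\mathcal X}
\newcommand{\1}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\begin{document}

\title[A short proof of the boundary Harnack principle]
{A short proof of the boundary Harnack principle for diffusions with jumps
on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Wang recently proved a non-scale invariant boundary Harnack principle
on arbitrary open sets for Hunt processes with jumps that have a weak dual in
balls. We give a short proof of their theorem, including its uniform version,
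with an explicit constant. The paths leaving a ball are sorted according to how
they cross a closed shell. Those that make a long jump are controlled by the
L\'evy system of the process, and the others by duality. The proof needs no
representation theorem for harmonic functions, no two-sided Green function
estimate, and no L\'evy system for the dual process.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Consider a Hunt process $X$ on a metric space, an open set $D$ and a point
$z\in\partial D$. Take two nonnegative functions $h_1,h_2$ that, in a ball
around $z$, are harmonic for $X$ inside $D$ and vanish outside $D$. The boundary
Harnack principle (BHP) asserts that
\[
 h_1(x)h_2(y)\le C\,h_1(y)h_2(x)
\]
for all points $x,y$ of $D$ in a smaller ball, with $C$ independent of $h_1$ and
$h_2$. It is called scale invariant when $C$ is also independent of the radius.
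Here we are concerned with the form in which $C$ may depend on the ball but not
on $D$.

For Brownian motion the BHP is sensitive to the geometry of $D$. It holds in
Lipschitz domains by the work of Ancona \cite{A}, Dahlberg \cite{Da} and Wu
\cite{Wu}, while Bass and Burdzy \cite{BB} showed that it can fail in rougher
domains.

Jumps remove much of this sensitivity. For isotropic stable processes, Bogdan
\cite{Bo} treated Lipschitz domains, Song and Wu \cite{SW} treated
$\kappa$-fat sets, and Bogdan, Kulczycki and Kwa\'snicki \cite{BKK1} treated all
open sets. Cao and Chen \cite{CC} obtained a scale invariant BHP in all open
sets for a wide class of non-local operators on metric measure spaces.

When the process has both jumps and a diffusive part, the scale invariant BHP
again depends on $D$. For $\Delta+\Delta^{\alpha/2}$ it holds in $C^{1,1}$ open
sets \cite{CKSV} and fails in narrow cones \cite{CW1}. The non-scale invariant
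BHP, however, survives in every open set. Bogdan, Kumagai and Kwa\'snicki
\cite{BKK2} proved this for doubly Feller processes in duality whose generators
admit cut-off functions. Chen and Wang \cite{CW2} then dispensed with the Feller
properties and replaced the cut-off functions by two exit estimates. Their
theorem covers, among other examples, symmetric diffusions with jumps having
measurable coefficients.

The purpose of this paper is to give a simpler proof of the theorem of Chen and
Wang. As far as we know, theirs is the only earlier proof under these
hypotheses.

\subsection{Main result}

The setting is that of \cite{CW2}. Let $(\sX,d)$ be a locally compact separable
metric space with open balls $B(x,r)$, and let $X$ be a Hunt process on $\sX$
with lifetime $\zeta$ and cemetery $\partial$. We put $X_\infty=\partial$.
Functions are universally measurable and vanish at $\partial$. For a Borel set
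$H$ and an open set $V$, write
\begin{gather*}
 T_H:=\inf\{t>0:X_t\in H\},\qquad H^r:=\{x:\P_x(T_H=0)=1\},\\
 \tau_V:=\inf\{t\ge0:X_t\notin V\},\qquad
 G_Vf(x):=\E_x\int_0^{\tau_V}f(X_s)\,ds .
\end{gather*}
We suppose that $X$ is irreducible: $\P_x(T_V<\infty)>0$ for every $x\in\sX$ and
every nonempty open $V$. We also suppose that $X$ has a L\'evy system
$(J(x,dy),dt)$. Thus, for every stopping time $\eta$ and every $k\ge0$ on
$\sX\times\sX$ vanishing on the diagonal,
\begin{equation}\label{e:LS}
 \E_x\sum_{0<s\le\eta}k(X_{s-},X_s)
 =\E_x\int_0^\eta\!\int_{\sX}k(X_s,y)\,J(X_s,dy)\,ds .
\end{equation}

\begin{defn}
A function $h:\sX\to[0,\infty)$ is \emph{regular harmonic} in an open set $V$ if
$h(x)=\E_xh(X_{\tau_V})$ for all $x\in V$.
\end{defn}

The first assumption is qualitative.

\begin{enumerate}
\item[\textbf{(A1)}] Semipolar sets of $X$ are polar. Each ball $B$ with
$\ol B\ne\sX$ carries a Radon measure $m_B$ and a Hunt process $\wh X^B$ that is
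in weak duality, relative to $m_B$, with $X$ killed on leaving $B$. The
resolvent kernels of both processes are absolutely continuous with respect to
$m_B$.
\end{enumerate}

Fix $R_0>0$. Call a pair $(z,R)$ \emph{admissible} if $z\in\sX$, $0<2R<R_0$ and
$\ol{B(z,2R)}\ne\sX$. For such a pair we use the notation
\begin{equation}\label{e:not}
 B_a:=B(z,aR),\qquad A_a:=B_1\setminus\ol{B_a},\qquad
 m:=m_{B_2},\qquad \wh X:=\wh X^{B_2}.
\end{equation}
Exit times and Green operators of $\wh X$ are denoted by $\wh\tau_V$ and
$\wh G_V$.

We use three textbook facts, all of which are also recalled in \cite{CW2}.

\begin{enumerate}
\item[(F1)] Under (A1) there is a Green function $G(x,y)$ on $B_2\times B_2$,
the increasing limit of the resolvent densities that are excessive in $x$ and
coexcessive in $y$. For $f\ge0$ and all $x,y\in B_2$,
\[
 G_{B_2}f(x)=\int G(x,w)f(w)\,m(dw),\qquad
 \wh G_{B_2}f(y)=\int G(w,y)f(w)\,m(dw).
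\]
See \cite[Section VI.1]{BG} or \cite[Theorem 13.2]{ChW}.

\item[(F2)] Killing preserves duality. Under (A1), for open $V\subset B_2$ and
$f,g\ge0$,
\[
 \int_V g\,G_Vf\,dm=\int_V f\,\wh G_Vg\,dm .
\]
See \cite[Theorem 13.25 and Remark 13.26]{ChW}.

\item[(F3)] For every Borel set $H$, the set $H\setminus H^r$ is semipolar. See
\cite[Proposition II.3.3]{BG}.
\end{enumerate}

The next three assumptions are required for every admissible pair $(z,R)$, with
constants that may depend on the pair. They are the conditions of \cite{CW2},
written for a ball of radius $2R$.

\begin{enumerate}
\item[\textbf{(A2)}] There are constants $C_1,C_2$ such that for every open
$U\subset B_1$,
\begin{align}
 \P_x\big(X_{\tau_{U\cap B_{1/16}}}\in U\big)
 &\le C_1\,\E_x\tau_{U\cap B_{1/16}},
 && x\in U\cap B_{1/32},\label{e:ED}\\
 \P_y\big(\wh X_{\wh\tau_{U\cap A_{1/2}}}\in U\big)
 &\le C_2\,\E_y\wh\tau_{U\cap A_{1/2}},
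 && y\in U\cap A_{3/4}.\label{e:EDd}
\end{align}

\item[\textbf{(A3)}] There is a constant $C_3$ such that $G\le C_3$ on
$B_{1/8}\times A_{1/4}$.

\item[\textbf{(A4)}] There is $c_1>1$ such that for $x\in B_1$,
\begin{equation}\label{e:J1}
 c_1^{-1}J(z,dy)\le J(x,dy)\le c_1J(z,dy)\quad\text{on }\sX\setminus B_2 .
\end{equation}
On $B_2\times B_2$ we have $J(x,dy)=j(x,y)\,m(dy)$, where $j$ is strictly
positive and is finite off the diagonal. There are constants
$0<j_0\le j_1<\infty$ with
\begin{equation}\label{e:J2}
 j_0\le j(z,y)\le j_1,\qquad y\in B_1\setminus B_{1/8}.
\end{equation}
Whenever $0<p<q<2$, there is $c_2=c_2(p,q)>1$ with
\begin{equation}\label{e:J3}
 c_2^{-1}j(z,y)\le j(x,y)\le c_2\,j(z,y),\qquad
 x\in B_p,\ y\in B_2\setminus B_q .
\end{equation}
\end{enumerate}

We write \textbf{(A2$'$)}--\textbf{(A4$'$)} for the same conditions with
constants that do not depend on $z$. The uniform statement needs one more
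assumption.

\begin{enumerate}
\item[\textbf{(A5)}] $\sup_{x\in\sX}\E_x\tau_{B(x,r)}<\infty$ for each
$r\in(0,R_0)$.
\end{enumerate}

\begin{thm}[Chen and Wang]\label{T:main}
Assume {\rm(A1)--(A4)}, and let $(z,R)$ be admissible. There is a constant
$C=C(z,R)$ with the following property. If $D\subset\sX$ is open, and
$h_1,h_2\ge0$ are regular harmonic in $D\cap B(z,R)$ and vanish on
$(D^c)^r\cap B(z,R)$, then
\begin{equation}\label{e:BHP}
 h_1(x)h_2(y)\le C\,h_1(y)h_2(x),\qquad x,y\in D\cap B(z,R/32).
\end{equation}
If {\rm(A2$'$)--(A4$'$)} and {\rm(A5)} hold as well, then $C$ can be chosen to
depend only on $R$.
\end{thm}

This is \cite[Theorem 1.7]{CW2}, where it is stated for $z\in\partial D$ and
$R<R_0/16$. Our constant is given in \eqref{e:C}. It is built from the constants
in (A2)--(A4) for the ball $B(z,2R)$ and from a mean occupation time in that
ball, which takes the place of the mean exit time bound of
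\cite[Lemma 2.1]{CW2}.

\subsection{Idea of the approach}

The proof in \cite{CW2} rests on two results. The first is a two-sided pointwise
estimate of the Green function of $D\cap B_1$ \cite[Lemma 2.2]{CW2}. It uses the
harmonicity of that function in each variable and the L\'evy systems of both $X$
and $\wh X$. The second is a representation of harmonic functions by limits of
Green potentials of measures, imported from \cite[Proposition 2.4]{CW1}. A
harmonic function is then split into four parts, which are compared by means of
a doubling property of mean exit times. We use none of these results.

Instead we return to the scheme of \cite{BKK1} and \cite[Lemma 3.2]{BKK2}, in
which the BHP follows in a few lines from the local supremum estimate
\[
 \sup_{D\cap B_{1/8}}h\le K\int_{\sX\setminus B_{1/8}}h(y)\,J(z,dy).
\]
In \cite{BKK2} this estimate is the hard part, and its proof is a regularization
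of the exit distribution that depends on the cut-off functions. We obtain it by
sorting paths. A path that starts in $B_{1/8}$ and contributes to $h$ has to
leave $B_1$, so it does at least one of the following:
\begin{enumerate}
\item[(i)] it jumps over the shell $\ol{B_{1/2}}\setminus B_{1/3}$;
\item[(ii)] it jumps out of $B_1$ from $\ol{B_{3/4}}$;
\item[(iii)] it visits the shell, and later spends its last moments in $B_1$
inside $A_{3/4}$.
\end{enumerate}
The L\'evy system of $X$ controls (i) and (ii). Paths of type (iii) are
reversed. The dual process then starts in $A_{3/4}$ and must reach the shell.
Condition \eqref{e:EDd} bounds the probability of doing so, and (A3) bounds the
Green function on the shell. Since the reversed path is stopped away from the
pole of the Green function, its jumps never have to be estimated.

The idea of combining \eqref{e:EDd} with (A3) comes from the proof of
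\cite[Lemma 2.2]{CW2}. The reversal is an integrated form of Hunt's switching
identity \cite[Theorem VI.1.16]{BG}. To capture the last moments of a path we
use Hunt's approximation of an excessive function by potentials, read pathwise
as in Chung's work on last exit times \cite{Ch}. What is new here is the shell
decomposition, which lets these classical tools give the supremum estimate
directly.

The whole proof is in Section \ref{S:2}. For $\kappa\ge1$, we write
$u\asymp_\kappa v$ when $\kappa^{-1}v\le u\le\kappa v$.

\section{Boundary Harnack principle}\label{S:2}

We assume (A1)--(A4), fix an admissible pair $(z,R)$, and use the notation
\eqref{e:not}.

Let $0<a<b$, let $V\subset B_b$ be open, and let $x\in V$ and $u\ge0$. Apply
\eqref{e:LS} with $\eta=\tau_V$ and
$k(w,y)=\1_{\ol{B_a}}(w)\1_{\sX\setminus B_b}(y)u(y)$. Only $s=\tau_V$ can
contribute to the sum, so
\begin{multline}\label{e:IW}
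 \E_x\big[u(X_{\tau_V});\,X_{\tau_V-}\in\ol{B_a},\
 X_{\tau_V}\in\sX\setminus B_b\big]\\
 =\E_x\int_0^{\tau_V}\1_{\ol{B_a}}(X_s)
 \int_{\sX\setminus B_b}u(y)\,J(X_s,dy)\,ds .
\end{multline}
Now let $(a,b)$ be one of the three pairs $(\frac1{16},\frac18)$,
$(\frac13,\frac12)$, $(\frac34,1)$. By \eqref{e:J1}, and by \eqref{e:J3} with
$p=(a+b)/2$ and $q=b$, there is one constant $\kappa\ge1$ such that
$J(w,\cdot)\asymp_\kappa J(z,\cdot)$ on $\sX\setminus B_b$ for all
$w\in\ol{B_a}$. For these pairs, therefore,
\begin{multline}\label{e:jump}
 \E_x\big[u(X_{\tau_V});\,X_{\tau_V-}\in\ol{B_a},\
 X_{\tau_V}\in\sX\setminus B_b\big]\\
 \asymp_\kappa\ G_V\1_{\ol{B_a}}(x)\int_{\sX\setminus B_b}u(y)\,J(z,dy).
\end{multline}
If $V\subset B_a$, the condition on $X_{\tau_V-}$ can be dropped, and
$G_V\1_{\ol{B_a}}(x)=\E_x\tau_V$.

\begin{lem}\label{L:time}
The number $\Theta:=\sup_{x\in B_1}G_{B_1}\1_{\ol{B_{3/4}}}(x)$ is finite.
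\end{lem}

\begin{proof}
Taking $u=1$, $V=B_1$ and $(a,b)=(\frac34,1)$ in \eqref{e:jump} gives
$\Theta\,J(z,\sX\setminus B_1)\le\kappa$. So it suffices to rule out
$J(z,\sX\setminus B_1)=0$.

In that case $m(B_2\setminus B_1)=0$, because $j>0$. By (F1), $\P_z$-a.s.\ we
have $X_s\in B_1$ for almost every $s<\tau_{B_2}$, and hence
$X_{\tau_{B_2}-}\in\ol{B_1}$ on $\{\tau_{B_2}<\zeta\}$. Also
$J(w,\sX\setminus B_2)=0$ for $w\in B_1$, by \eqref{e:J1}. Now \eqref{e:IW} with
$u=1$, $V=B_2$ and $(a,b)=(1,2)$ shows that
$\P_z(X_{\tau_{B_2}}\in\sX\setminus B_2)=0$. The process thus never visits the
nonempty open set $\sX\setminus\ol{B_2}$, contrary to irreducibility.
\end{proof}

Fix an open set $D$. Put $D_a:=D\cap B_a$ and
\[
 U:=D_1,\qquad W:=U\cap A_{1/2},\qquad S:=U\cap A_{3/4},\qquad
 U':=D_{1/3}\cup W .
\]
The open set $U'$ is $U$ with the shell $\ol{B_{1/2}}\setminus B_{1/3}$ removed.
In particular,
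\begin{equation}\label{e:shell}
 U\setminus U'\subset A_{1/4}.
\end{equation}
Write $\tau:=\tau_U$ and $\sigma:=\tau_{U'}$, and let $\wh\tau$ and $\wh\sigma$
be the corresponding times for $\wh X$. The next lemma is the only place where
duality is used.

\begin{lem}\label{L:dual}
Let $\varphi\ge0$ vanish outside $D_{1/8}$ and satisfy $\int\varphi\,dm=1$. Let
$f\ge0$ vanish outside $S$. Then
\begin{equation}\label{e:dual}
 \int\varphi(x)\,\E_x\Big[\int_\sigma^\tau f(X_s)\,ds\Big]\,m(dx)
 \le C_2C_3\int_W G_Uf\,dm .
\end{equation}
\end{lem}

\begin{proof}
By monotone convergence we may assume that $\int f\,dm<\infty$. By (F1) and
(A3),
\begin{equation}\label{e:bd}
 \wh G_U\varphi\le\wh G_{B_2}\varphi\le C_3\quad\text{on }U\cap A_{1/4}.
\end{equation}
Hence $\int f\,\wh G_U\varphi\,dm<\infty$, and we may subtract (F2) for $U'$
from (F2) for $U$. This shows that the left side of \eqref{e:dual} equals
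\[
 \int f(y)\,\E_y\Big[\int_{\wh\sigma}^{\wh\tau}\varphi(\wh X_s)\,ds\Big]\,m(dy).
\]
Let $y\in S$. On $\{\wh\sigma<\wh\tau\}$ we have
$\wh X_{\wh\sigma}\in U\setminus U'$, and also $\wh X_{\wh\tau_W}\in U$ because
$\wh\tau_W\le\wh\sigma$. The strong Markov property, \eqref{e:shell},
\eqref{e:bd} and \eqref{e:EDd} therefore give
\begin{align*}
 \E_y\int_{\wh\sigma}^{\wh\tau}\varphi(\wh X_s)\,ds
 &=\E_y\big[\wh G_U\varphi(\wh X_{\wh\sigma});\,\wh\sigma<\wh\tau\big]
 \le C_3\,\P_y\big(\wh X_{\wh\tau_W}\in U\big)\\
 &\le C_2C_3\,\E_y\wh\tau_W\le C_2C_3\,\wh G_U\1_W(y).
\end{align*}
Finally, $\int f\,\wh G_U\1_W\,dm=\int_WG_Uf\,dm$ by (F2).
\end{proof}

Now let $h\ge0$ be regular harmonic in $U$ and vanish on $(D^c)^r\cap B_1$. Set
\[
 F:=h(X_\tau),\qquad \Lambda:=\int_{\sX\setminus B_{1/8}}h(y)\,J(z,dy).
\]
Let $x\in U$. By the strong Markov property,
\begin{equation}\label{e:mart}
 h(X_\eta)=\E_x[F\mid\mathcal F_\eta]
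 \quad\text{for every stopping time }\eta\le\tau .
\end{equation}
The set $D^c\setminus(D^c)^r$ is polar by (F3) and (A1), and $\tau>0$
$\P_x$-a.s. Consequently
\begin{equation}\label{e:van}
 F=0\quad\P_x\text{-a.s.\ on }\{X_\tau\in B_1\}.
\end{equation}

\begin{prp}\label{P:sup}
We have $h\le K\Lambda$ on $D_{1/8}$, where $K:=2\kappa\Theta+C_2C_3/j_0$.
\end{prp}

\begin{proof}
\emph{Step 1: paths with a long jump.} Let $x\in D_{1/8}$ and
$\rho:=\tau_{D_{1/3}}$. Define
\[
 E_1:=\{X_\rho\in\sX\setminus B_{1/2}\},\qquad
 E_2:=\{X_{\tau-}\in\ol{B_{3/4}},\ X_\tau\in\sX\setminus B_1\},
\]
and $E:=\{F>0\}\setminus(E_1\cup E_2)$. By \eqref{e:mart}, and by \eqref{e:jump}
with the pair $(\frac13,\frac12)$,
\[
 \E_x[F;E_1]=\E_x[h(X_\rho);E_1]\le\kappa\Lambda\,\E_x\rho
 \le\kappa\Theta\Lambda .
\]
By \eqref{e:jump} with the pair $(\frac34,1)$, also
$\E_x[F;E_2]\le\kappa\Theta\Lambda$. Hence
\begin{equation}\label{e:split}
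 h(x)\le2\kappa\Theta\Lambda+\E_x[F;E].
\end{equation}
Almost surely on $E$ we have $\tau<\zeta$ and, by \eqref{e:van},
$X_\tau\in\sX\setminus B_1$. As $E_1$ does not occur, $X_\rho$ lies in
$B_{1/2}\setminus D_{1/3}$. This set is contained in $B_1$ and disjoint from
$U'$, so $\sigma\le\rho<\tau$. As $E_2$ does not occur,
$X_{\tau-}\notin\ol{B_{3/4}}$. Thus, $\P_x$-a.s.\ on $E$,
\begin{equation}\label{e:last}
 \sigma<\tau<\infty,\quad\text{and}\quad
 X_s\in S\ \text{ for all $s<\tau$ close enough to $\tau$.}
\end{equation}

\emph{Step 2: the remaining paths.} For $n\ge1$ put
\[
 f_n(y):=n\,\1_S(y)\,\E_y[F;\,\tau\le1/n].
\]
On $\{s<\tau\}$, shifting the path by $s$ leaves $F$ unchanged and turns $\tau$
into $\tau-s$. The Markov property at time $s$ and Tonelli's theorem therefore
give, for $x\in U$ and any stopping time $\eta\le\tau$,
\begin{equation}\label{e:window}
 \E_x\int_\eta^\tau f_n(X_s)\,ds
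 =\E_x\Big[F\cdot n\int_\eta^\tau\1_{\{X_s\in S,\ \tau-s\le1/n\}}\,ds\Big].
\end{equation}
The factor multiplying $F$ is at most $1$, so the choice $\eta=0$ yields
$G_Uf_n\le h$ on $U$. For $\eta=\sigma$ and $x\in D_{1/8}$, \eqref{e:last} shows
that on $E$ this factor equals $1$ for all large $n$. Let $\varphi$ be as in
Lemma \ref{L:dual}. By Fatou's lemma, Lemma \ref{L:dual} and \eqref{e:J2},
\begin{align*}
 \int\varphi(x)\,\E_x[F;E]\,m(dx)
 &\le\liminf_{n\to\infty}\int\varphi(x)\,
 \E_x\Big[\int_\sigma^\tau f_n(X_s)\,ds\Big]\,m(dx)\\
 &\le C_2C_3\int_Wh\,dm\ \le\ \frac{C_2C_3}{j_0}\,\Lambda .
\end{align*}
Together with \eqref{e:split}, this gives $\int\varphi h\,dm\le K\Lambda$. Since
$\varphi$ is arbitrary, $h\le K\Lambda$ on $D_{1/8}$ outside an $m$-null set
$N$.

\emph{Step 3: removing the null set.} Let $x\in D_{1/8}$ and
$\xi:=\tau_{D_{1/8}}$. By (F1), $\P_x(X_t\in N,\ t<\xi)=0$ for almost every
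$t>0$. For such $t$, \eqref{e:mart} gives
\[
 \E_x[F;\,t<\xi]=\E_x[h(X_t);\,t<\xi]\le K\Lambda .
\]
As $t\downarrow0$ the left side tends to $h(x)$, because $\xi>0$ $\P_x$-a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We conclude as in \cite[Lemma 3.2]{BKK2}. Let $h$ be as above, $V:=D_{1/16}$ and
$x\in D_{1/32}$. If $X_{\tau_V}\in B_{1/8}\setminus D$, then $\tau_V=\tau$. So
\eqref{e:mart} and \eqref{e:van} give
\[
 h(x)=\E_x\big[h(X_{\tau_V});\,X_{\tau_V}\in\sX\setminus B_{1/8}\big]
 +\E_x\big[h(X_{\tau_V});\,X_{\tau_V}\in D_{1/8}\big].
\]
By \eqref{e:jump} with the pair $(\frac1{16},\frac18)$, the first term is
$\asymp_\kappa\Lambda\,\E_x\tau_V$. By Proposition \ref{P:sup} and \eqref{e:ED},
the second term is at most
$K\Lambda\,\P_x(X_{\tau_V}\in U)\le C_1K\Lambda\,\E_x\tau_V$. Hence
\begin{equation}\label{e:fact}
 \kappa^{-1}\Lambda\,\E_x\tau_V\le h(x)\le(\kappa+C_1K)\,\Lambda\,\E_x\tau_V,
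 \qquad x\in D_{1/32}.
\end{equation}
Here $0<\E_x\tau_V\le\Theta<\infty$, so the lower bound also shows that
$\Lambda<\infty$. Applying \eqref{e:fact} to $h_1$ and $h_2$ at $x$ and $y$, we
obtain \eqref{e:BHP} with
\begin{equation}\label{e:C}
 C=\kappa^2\Big(\kappa+2\kappa C_1\Theta+\frac{C_1C_2C_3}{j_0}\Big)^2 .
\end{equation}
This constant does not depend on $D$.

Under (A2$'$)--(A4$'$), the constants $C_1$, $C_2$, $C_3$, $\kappa$ and $j_0$
can be chosen independently of $z$. Since $B_1\subset B(x,2R)$ for $x\in B_1$,
we have $\Theta\le\sup_{x\in\sX}\E_x\tau_{B(x,2R)}$. Under (A5) this supremum is
finite, and it depends only on $R$. This proves the last assertion.
\end{proof}

\begin{remark}
Estimate \eqref{e:fact} identifies $\E_x\tau_{D\cap B(z,R/16)}$ as the common
decay rate of the harmonic functions in Theorem \ref{T:main}. The proof uses
(A2)--(A4) only for the single ball $B(z,2R)$, and it does not use the upper
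bound in \eqref{e:J2}.
\end{remark}

\end{document}
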